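\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\newtheorem{conjecture}{Conjecture}
\newcommand{\eop}{\hspace*{\fill}$\Box$\par\medskip}
\newcommand{\CC}{{\mathfrak C}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{{\bf Unique colorability and almost complete minors}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Let $h(G)$ be the order of a largest complete minor of a graph $G$.
  {\sc Hadwiger}'s conjecture $h(G)\geq\chi(G)$ has recently been disproved,
  but it is open for graphs with exactly one $\chi(G)$-coloring.
  We show that for these graphs it is true up to a vanishing fraction of the edges:
  (i) every uniquely colorable graph with $\chi(G)=k$ has a minor with $k$ vertices and
  $(1-o(1))\binom{k}{2}$ edges.
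  In contrast, (ii) this fails for general $k$-chromatic graphs, even if they have a $k$-coloring
  in which any two classes induce a connected graph.
  Moreover, (iii) such a coloring does force the minor in (i) as soon as $|V(G)|/k\to\infty$.
\end{abstract}

\section{Introduction}

Graphs are finite and simple, and $[n]:=\{1,\dots,n\}$.
A {\em coloring} of $G$ is a partition of $V(G)$ into {\em anticliques} (independent sets), called its {\em classes},
and its {\em size} is the number of classes.
We call $G$ {\em uniquely $k$-colorable} if $\chi(G)=k$ and there is only one coloring of size $k$.
In that case any $j$ classes induce a uniquely $j$-colorable graph.
Two disjoint vertex sets are {\em adjacent} if some edge joins them.
A {\em model} in $G$ is a set of disjoint nonempty vertex sets, each inducing a connected graph,
and $h(G)$ is the largest size of a model whose members are pairwise adjacent.
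A model of size $k$ is {\em $\eps$-dense} if at least $(1-\eps)\binom k2$ pairs of its members are adjacent.
A set $T$ is a {\em transversal} of a set of sets, or {\em traverses} it, if $T$ meets each member in exactly one element.

{\sc Hadwiger}'s conjecture $h(G)\geq\chi(G)$ \cite{Hadwiger} holds up to a constant factor \cite{NorinSteiner},
but it has been disproved by {\sc OpenAI} \cite{OpenAI}.
The counterexamples have no {\em antitriangle}, that is, no anticlique of size $3$.
{\sc Kriesell} \cite{Kriesell2017} studied the conjecture for uniquely $k$-colorable graphs.
He proved it for those without antitriangles, and later for $k\leq10$ \cite{Kriesell2021}.
Thus unique colorability rescues the conjecture in the very class in which it fails,
and one would like to know whether it does so in general.

We answer this for the relaxation considered by {\sc Norin} and {\sc Seymour} \cite{NorinSeymour},
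where one asks for a minor on $\chi(G)$ vertices with as many edges as possible.
For arbitrary graphs, a fraction of $\sqrt2-1-o(1)$ of the edges can be achieved \cite{HNST}.
For graphs without antitriangles and minors on $\lceil|V(G)|/2\rceil$ vertices, a fraction of $0.986-o(1)$ can be achieved \cite{NorinSeymour}.
Our main result gives the optimal fraction for all uniquely colorable graphs.

\begin{theorem}
  \label{T1}
  For every $\eps>0$ and all sufficiently large $k$, every uniquely $k$-colorable graph
  has a minor with $k$ vertices and at least $(1-\eps)\binom k2$ edges.
\end{theorem}

Consequently, these graphs contain all sparse graphs of almost the conjectured order as minors, expanders included.

\begin{corollary}
  \label{Cor}
  For $0<\eps<1$, $c>0$, and all sufficiently large $k$, every graph $H$ with at most $(1-\eps)k$ vertices
  and at most $ck$ edges is a minor of every uniquely $k$-colorable graph.
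\end{corollary}

To see this, apply Theorem \ref{T1} to $\gamma^2$, where $\gamma:=\eps/(3+2c)$, and delete from the minor
the at most $\gamma k$ vertices with more than $\gamma k$ nonneighbors.
A random injection of $V(H)$ into the rest maps, on average, at most $2\gamma ck$ edges to nonedges.
The ends of such a nonedge have at least $(\eps-3\gamma)k=2\gamma ck$ common neighbors outside the image,
so all missing edges can be routed through distinct common neighbors.

A {\em Kempe-coloring} is a coloring in which the union of any two classes is connected.
A unique coloring has this property, since otherwise two colors could be exchanged in one component.
Pairing up the classes of a Kempe-coloring of size $k$ gives $h(G)\geq\lfloor k/2\rfloor$.
A conjecture of {\sc Las Vergnas} and {\sc Meyniel} \cite{LVM} would give $h(G)\geq k$, and {\sc Kriesell} \cite[Conjecture 1]{Kriesell2017}
asked for a model of pairwise adjacent sets traversed by any given transversal of the coloring. This is true for line graphs \cite{KriesellMohr}.
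In general, however, $h(G)$ can be as small as $(2/3+o(1))k$ \cite{Reed,BKT,BHLN}. These examples have just $2k$ vertices.
Theorem \ref{T1} is the conjunction of the next two statements, which treat graphs with few and with many vertices.
The first is an approximate form of the rooted conjecture, and the second does not need uniqueness.

\begin{theorem}
  \label{T2}
  Let $\eps,L>0$ and let $k$ be sufficiently large. If $G$ is uniquely $k$-colorable and $|V(G)|\leq Lk$,
  then every transversal of its coloring traverses an $\eps$-dense model of size $k$.
\end{theorem}

\begin{theorem}
  \label{T3}
  For every $\eps>0$ there is an $L$ such that, for all sufficiently large $k$, every graph with at least $Lk$ vertices
  and a Kempe-coloring of size $k$ has an $\eps$-dense model of size $k$.
\end{theorem}

Theorem \ref{T3} may be compared with the theorem of {\sc B\"ohme}, {\sc Kawarabayashi}, {\sc Maharry}, and {\sc Mohar} \cite{BKMM}
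that connectivity linear in $k$ forces $h(G)\geq k$ in very large graphs. Here a linear number of vertices is enough.

Theorem \ref{T1} does not give $h(G)\geq k$, nor even $h(G)\geq(1-o(1))k$, and both remain open.
We do get the latter bound under stronger assumptions.
A {\em fractional coloring} assigns nonnegative reals to the nonempty anticliques such that those containing any given vertex sum to $1$.
It is {\em optimal} if its total is minimum.

\begin{theorem}
  \label{T4}
  Let $\eps,L>0$ and let $k$ be sufficiently large. If $|V(G)|\leq Lk$ and some coloring of size $k$ is the only optimal
  fractional coloring of $G$, then $h(G)\geq(1-\eps)k$.
\end{theorem}

Finally, uniqueness cannot be dropped from Theorem \ref{T1}, and it cannot be weakened to the existence of a Kempe-coloring of size $\chi(G)$.
This is the only result of the paper that depends on \cite{OpenAI}.

\begin{theorem}
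  \label{T5}
  There is an $\eps>0$ such that, for infinitely many $k$, some graph $G$ on $2k$ vertices without antitriangles
  has a Kempe-coloring of size $k=\chi(G)$ but no $\eps$-dense model of size $k$.
\end{theorem}

Theorems \ref{T2} and \ref{T4} are proved in Section \ref{S2}, Theorem \ref{T3} in Section \ref{S3},
and Theorem \ref{T5} in Section \ref{S4}. Section \ref{S5} collects some remaining questions.

\section{Unique colorability and rooted dense minors}
\label{S2}

Besides {\sc Ramsey}'s theorem and linear programming duality (see \cite{Schrijver}), we need a theorem of {\sc Erd\H{o}s}
and a sampling theorem of {\sc Alon} and {\sc Shapira}.

\begin{theorem} \cite{Erdos}
  \label{T6}
  Given $R,N$ and $\gamma>0$, if $n$ is sufficiently large then every subset of $[n]^R$ of size at least $\gamma n^R$
  contains a product $A_1\times\dots\times A_R$ with all $|A_i|=N$.
\end{theorem}

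\begin{theorem} \cite{AlonShapira}
  \label{T7}
  Given $d$ and $\gamma>0$, there is a $q$ such that the following holds for large $n$.
  Consider $n$ variables with $d$ possible values each, and a constraint on each pair of variables.
  If every assignment violates at least $\gamma n^2$ constraints, then for at least half of all sets of $q$ variables
  the constraints within the set cannot be satisfied simultaneously.
\end{theorem}

Let $\CC$ be a coloring of $G$, and let $w$ assign a real number to every subset of every class, with $w(\emptyset)=0$.
For arbitrary $A\subseteq V(G)$ put $w(A):=\sum_{D\in\CC}w(A\cap D)$. We call $w$ a {\em weighting} if
\begin{itemize}
  \item[(W1)] $w(D)\geq1$ for every $D\in\CC$,
  \item[(W2)] $w(A\cup B)\leq w(A)+w(B)$ for disjoint $A,B$, and
  \item[(W3)] $w(I)<1$ for every anticlique $I$ which meets at least two classes.
\end{itemize}
By definition, equality holds in (W2) if no class meets both $A$ and $B$.
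A set $B$ is {\em heavy} if it induces a bipartite graph and $w(B)\geq1$.
By (W2), it then contains an anticlique of weight at least $1/2$. So (W3) implies:
\begin{equation}
  \label{E1}
  \mbox{Two heavy sets which meet no common class are adjacent.}
\end{equation}
The use of connected sets carrying half of their weight on an anticlique goes back to {\sc Duchet} and {\sc Meyniel} \cite{DM}
and to {\sc Reed} and {\sc Seymour} \cite{ReedSeymour}.
The union of two classes of a Kempe-coloring is connected and heavy. The key step is to find almost twice as many such sets.

\begin{lemma}
  \label{L1}
  For all $s$ and $\gamma>0$ there is an $r$ with the following property.
  Let $\CC$ be a Kempe-coloring of size $k\geq r$ whose classes have at most $s$ vertices, let $w$ be a weighting,
  and let $T$ be a transversal of $\CC$. Then $T$ traverses a model consisting of at least $(1-\gamma)k$ heavy sets.
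\end{lemma}

{\bf Proof.}
We may assume $\gamma<1$. Let $m:=\lceil2\cdot6^s/\gamma\rceil$. Order the classes, and number the vertices of each class,
starting with its vertex from $T$. By {\sc Ramsey}'s theorem there is an $r_0=r_0(s,m)$ such that among any $r_0$ classes there are $m$ of equal size,
which we write as $S\times\{1\},\dots,S\times\{m\}$ according to the numbering, with the following two properties.
\begin{itemize}
  \item[(H1)] There is a digraph $\Gamma$ on $S$, possibly with loops, such that for $i<j$ the vertices $(u,i)$ and $(v,j)$ are adjacent
    if and only if $uv$ is an arc of $\Gamma$.
  \item[(H2)] For every ordered partition $(X_1,\dots,X_a)$ of $S$, the inequality $\sum_b w(X_b\times\{i_b\})\geq1$ holds
    either for all or for no $i_1<\dots<i_a$ in $[m]$.
\end{itemize}
It suffices to find $m-6^s$ suitable sets within these $m$ classes.
We can then remove the classes and repeat, and any $r\geq2r_0/\gamma$ will do.

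As $\CC$ is a Kempe-coloring, $\Gamma$ is weakly connected. Call $Y$ {\em closed} if $\emptyset\neq Y\subsetneq S$ and no arc leaves $Y$.
For closed $Y$ and $i<j$, the set $(Y\times\{i\})\cup((S\setminus Y)\times\{j\})$ is an anticlique.
It has weight less than $1$, whereas $w(Y\times\{j\})+w((S\setminus Y)\times\{j\})\geq1$. Hence
\begin{equation}
  \label{E2}
  w(Y\times\{i\})<w(Y\times\{j\}).
\end{equation}

Given $p:S\to\mathbb Z$, the {\em length} of an arc $uv$ is $p(v)-p(u)$, and the arc is {\em rising} if its length is positive.
Let $\Gamma_p$ be the undirected graph on $S$ formed by the rising arcs.
If $p$ has values in $[m]$, then
\[ B(p):=\{(u,p(u)):\,u\in S\} \]
induces a copy of $\Gamma_p$ in $G$. Call $p$ {\em good} if all rising arcs have odd length and $w(B(p+j))\geq1$
for the integers $j$ for which $p+j$ has values in $[m]$. By (H2), it is enough to check one such $j$.
If $p$ is good then all these sets $B(p+j)$ are heavy. They are disjoint, and each contains exactly one vertex of $T$.
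So we are done once we have a good $p$ with $\max p-\min p<6^s$ for which $\Gamma_p$ is connected.

We start with $p=0$ and modify $p$ in two phases. In every step the rising arcs stay rising and the number of components of $\Gamma_p$ drops,
so there are at most $s-1$ steps. A step increases $\rho:=\max p-\min p$ to at most $6\rho+1$.
Thus $9\rho+3\leq6^s$ throughout, and after a common translation all functions considered in one step have values in $[m]$.

{\em First phase.} As long as some closed $Y$ is entered by no rising arc, replace $p$ by $3p+{\bf 1}_Y$.
No length ever becomes negative in this phase. At least one arc enters $Y$, and all such arcs change their length from $0$ to $1$.
All other lengths are tripled. So the rising arcs have odd length, and the number of components drops.

We claim that $p$ is good at the end of this phase. Let $i_1<\dots<i_a$ be its values, translated into $[m]$.
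Put $Y_b:=\{u:\,p(u)\geq i_b\}$ and $Y_{a+1}:=\emptyset$. Then $Y_2,\dots,Y_a$ are closed, and (W2), (\ref{E2}), and (W1) give
\begin{align*}
  w(B(p))&\geq\sum_{b=1}^a\bigl(w(Y_b\times\{i_b\})-w(Y_{b+1}\times\{i_b\})\bigr)\\
  &=w(S\times\{i_1\})+\sum_{b=2}^a\bigl(w(Y_b\times\{i_b\})-w(Y_b\times\{i_{b-1}\})\bigr)\;\geq\;1.
\end{align*}

{\em Second phase.} Suppose that $p$ is good and $\Gamma_p$ is disconnected, and let $K$ be the vertex set of a component.
Every closed set is entered by a rising arc, so neither $K$ nor $S\setminus K$ is closed.
Hence some arcs enter $K$ and some arcs leave $K$, and none of them is rising. The function $f:=3p$ is good by (H2). Put
\begin{align*}
  \alpha&:=1+\min\{f(u)-f(v):\,uv\mbox{ enters }K\}, & f^+&:=f+\alpha{\bf 1}_K,\\
  \beta&:=1+\min\{f(u)-f(v):\,uv\mbox{ leaves }K\}, & f^-&:=f-\beta{\bf 1}_K.
\end{align*}
For each of $f^+,f^-$ there is a rising arc between $K$ and $S\setminus K$, and all these new rising arcs have length $1$.
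It remains to show that one of $f^+,f^-$ satisfies the weight condition, for then it can replace $p$.

For $0\leq j<\alpha+\beta$, split $B(f+j)$ into the set $A_j$ of its vertices with first coordinate in $K$ and the rest $A'_j$.
By (W2), $w(A_j)+w(A'_j)\geq1$. Let $\pi(j):=j+\alpha$ for $j<\beta$ and $\pi(j):=j-\beta$ for $j\geq\beta$.
Since $\pi$ permutes the indices, some $j$ satisfies
\[ w(A_{\pi(j)})+w(A'_j)\geq1. \]
All values of $f$ are congruent modulo $3$, and $\alpha\equiv\beta\equiv1\pmod3$. So no class meets both $A_{\pi(j)}$ and $A'_j$,
and their union has weight at least $1$. This union is $B(f^++j)$ or $B(f^-+j)$.
\eop

{\bf Proof of Theorem \ref{T4}.}
The given coloring $\CC$ is the only one of size $k$, so it is a Kempe-coloring.
By strict complementary slackness there is a function $w:V(G)\to\mathbb R$ whose sum over any anticlique is at most $1$,
with equality exactly for the classes. Extended additively, $w$ is a weighting.
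Delete the at most $\eps k/2$ classes with more than $2L/\eps$ vertices, and apply Lemma \ref{L1} with $\gamma=\eps/2$.
This yields a model of at least $(1-\eps)k$ heavy sets.
If two of them were nonadjacent, their union would be disconnected, bipartite, and of weight at least $2$.
The last two properties make it the union of two classes, a contradiction.
\eop

Ordinary uniqueness does not give us a weighting of the whole graph, but it gives one on most small samples.

\begin{lemma}
  \label{L2}
  Given $s$ and $R$, let $k$ be sufficiently large, and let $G$ be uniquely $k$-colorable with classes of at most $s$ vertices.
  Then at least three quarters of all sets of $R$ classes induce a colored graph which has a weighting.
\end{lemma}

{\bf Proof.}
Suppose not, and number the vertices of each class. An $R$-tuple of distinct classes then induces one of boundedly many labelled colored graphs.
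So some such graph $H$ without a weighting is induced by a fraction of all $R$-tuples which is bounded away from $0$.

Consider the following system in variables $w(X)$, where $X$ runs over the nonempty subsets of the classes $D$ of $H$:
\[ \sum_{X\in\Pi}w(X)\geq1,\qquad \sum_{D:\,I\cap D\neq\emptyset}w(I\cap D)<1. \]
Here $\Pi$ runs over all partitions of single classes, and $I$ over all anticliques meeting at least two classes.
From a solution we would get a weighting, by replacing $w(X)$ with the least total weight of a partition of $X$.
So there is no solution. By {\sc Motzkin}'s transposition theorem there are nonnegative integers $y_\Pi,x_I$, not all zero, such that
$\sum_Ix_I\leq\sum_\Pi y_\Pi=:N$ and
\begin{equation}
  \label{E3}
  \sum_{\Pi\ni X}y_\Pi=\sum_{I:\,I\cap D=X}x_I\qquad\mbox{for all $D$ and all }\emptyset\neq X\subseteq D.
\end{equation}
These integers depend on $H$ only. By Theorem \ref{T6}, each class of $H$ has $N$ {\em copies} among the classes of $G$, all distinct,
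such that copies of different classes are joined as in $H$.

For every $\Pi$, split $y_\Pi$ copies of the respective class according to $\Pi$, using each copy at most once.
By (\ref{E3}), the resulting pieces can be reassembled into $x_I$ copies of $I$, for every $I$.
Each new set takes at most one piece from the copies of any one class of $H$, so it is an anticlique of $G$.
We have replaced $N>0$ classes by at most $N$ anticliques, none of which is a class. This contradicts unique $k$-colorability.
\eop

{\bf Proof of Theorem \ref{T2}.}
Let $T$ be the transversal, $\gamma:=\eps/7$, and $s:=\lceil L/\gamma\rceil$. Take $r$ from Lemma \ref{L1} and put $m:=\lceil(1-\gamma)r\rceil$.
Let $d$ be the number of lists of $m$ subsets of $[s]\times[r]$, and take $q$ from Theorem \ref{T7}.

At least $(1-\gamma)k$ classes have at most $s$ vertices. Distribute them at random into $n$ {\em blocks} of $r$ classes, leaving fewer than $r$ over.
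Any $q$ blocks form a uniformly random set of $qr$ of these classes.
By Lemma \ref{L2} we may fix the blocks so that more than half of all sets of $q$ blocks induce a graph with a weighting.

Label the vertices of each block by elements of $[s]\times[r]$, and regard the block as a variable whose values are the $d$ lists.
A value is {\em valid} if it describes a model of size $m$ in the block which is traversed by $T$.
The constraint on two blocks requires that both values are valid and that every member of one model is adjacent to every member of the other.
If $q$ blocks have a common weighting, then Lemma \ref{L1}, applied to each block, and (\ref{E1}) show that the constraints among them can be satisfied.
By Theorem \ref{T7}, some assignment violates fewer than $\gamma n^2$ constraints.

Take the union of its valid models, and add each unused vertex of $T$ as a singleton.
This is a model of size $k$ traversed by $T$. As $nr\geq(1-\gamma)k-r$, the number of its adjacent pairs is at least
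$\bigl(\binom n2-\gamma n^2\bigr)m^2\geq(1-7\gamma)k^2/2$ for large $k$.
\eop

\section{Kempe-colorings and dense minors of large graphs}
\label{S3}

Call a graph {\em $d$-sparse} if $|E(J)|\leq d\,|V(J)|$ for each of its minors $J$.
We use the following consequence of a result of {\sc Nguyen}.

\begin{theorem} \cite[Theorem 3.1]{Nguyen}
  \label{T8}
  For every $\eps>0$ there is a $C\geq1$ such that, for all $k\geq2$, every graph without an $\eps$-dense model of size $k$ is $Ck$-sparse.
\end{theorem}

We first show that a $Ck$-sparse graph with degrees of order $k$ falls into pieces of order $k$ after deleting few vertices.
Growing branch sets in an expanding subgraph is a well-known technique; see {\sc Krivelevich} and {\sc Nenadov} \cite{KN} for related results.

\begin{lemma}
  \label{L3}
  For all $C,\Delta\geq1$ and $\delta,\eta\in(0,1)$ there is an $s$ such that the following holds for large $k$.
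  Every $Ck$-sparse graph $H$ on $n$ vertices with all degrees between $\delta k$ and $\Delta k$ has a set $Z$ of at most $\eta n$ vertices
  such that every component of $H-Z$ has at most $sk$ vertices and minimum degree at least $\delta k/4$.
\end{lemma}

{\bf Proof.}
Put $\theta:=\eta\delta/(10\Delta)$. Let the integer $t$ be large in terms of $C,\Delta,\delta,\eta$, let $s:=t^4$,
and suppose that there is no such $Z$.

Let $A$ be any set of at most $\theta n$ vertices. Starting from $H-A$, apply the following operations to the current graph as long as possible.
\begin{itemize}
  \item[(a)] Delete a vertex of degree less than $\delta k/4$.
  \item[(b)] If a component with more than $sk$ vertices contains a nonempty set $S$ with $|S|\leq sk$ which has at most $\theta|S|$ neighbors outside $S$,
    delete these neighbors.
\end{itemize}
The sets $S$ used in (b) are disjoint. So $A$ and the vertices deleted by (b) form a set $Z_0$ of size at most $2\theta n$.
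Let $Z_1$ be the set deleted by (a). Counting the edges meeting $Z_1$ gives $\delta k|Z_1|/2\leq\delta k|Z_1|/4+\Delta k|Z_0|$,
whence $|Z_0\cup Z_1|\leq\eta n$. By assumption, some component $H'$ of the final graph has more than $sk$ vertices.

In $H'$, a ball of radius $1$ has at least $\delta k/4$ vertices, and each increase of the radius enlarges the ball by a factor of at least $1+\theta$ until its size exceeds $sk$.
So, for some $\ell=O(\log t)$ independent of $k$ and $A$, there is a ball $B$ of radius $\ell-2$ in $H'$ with $|B|>t^4k$.
Let $B'$ be the concentric ball of radius $\ell-1$. Every vertex of $B$ has at least $\delta k/4$ neighbors in $B'$,
and any $j$ vertices of $B'$ lie in a connected set of at most $j\ell$ vertices of $H-A$.

We now build a model of {\em red} and {\em blue} sets, one at a time.
Let $A$ be the union of the sets built so far, and take $B,B'$ as above.
Call a vertex {\em rich} if it has neighbors in at least $k/\sqrt t$ red sets.

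Suppose first that $B'$ contains at most $t^3k$ rich vertices. We choose $v_1,\dots,v_t\in B$ successively.
Let $Y$ consist of the rich vertices of $B'$ and the neighbors of the vertices already chosen, so that $|Y|\leq(t^3+t\Delta)k$.
At most $8\Delta|Y|/\delta<|B|$ vertices have $\delta k/8$ or more neighbors in $Y$.
Thus we can choose the next vertex with at least $\delta k/8$ neighbors in $B'\setminus Y$.
Connect $v_1,\dots,v_t$ to a new red set of size at most $t\ell$. At least $t\delta k/8$ vertices which were not rich have a neighbor in it.

Suppose now that $B'$ contains more than $t^3k$ rich vertices. Given fewer than $3Ck$ red sets, at most
\[ \frac{3Ck\cdot t\ell\Delta k}{k/(2\sqrt t)}<t^3k \]
vertices have neighbors in $k/(2\sqrt t)$ or more of them. So some rich vertex of $B'$ has neighbors in at least $k/(2\sqrt t)$ further red sets.
By repeating this, we find at most $6C\sqrt t+1$ vertices in $B'$ which together have neighbors in at least $3Ck$ red sets.
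Connect them to a new blue set of size at most $(6C\sqrt t+1)\ell$.

We stop when there are $\lceil n/t\rceil$ blue sets. A vertex is counted in the first case at most $2k/\sqrt t$ times before it becomes rich.
So there are never more than $16n/(\delta t^{3/2})\leq n/t$ red sets.
Hence the process terminates, and $|A|=O(n\ell/\sqrt t)\leq\theta n$ throughout, as required.
The model yields a minor with at most $2\lceil n/t\rceil$ vertices and at least $3Ck\lceil n/t\rceil$ edges, a contradiction.
\eop

To prove Theorem \ref{T3}, we contract most of the graph onto a small separator $Z$, in such a way that around a typical vertex almost $k$ branch sets remain distinct.
As the resulting minor is sparse, most pairs of these sets must have many common neighbors, and these are then used to join them.

{\bf Proof of Theorem \ref{T3}.}
We may assume $\eps<1$. Take $C$ from Theorem \ref{T8}, choose $\gamma\leq\eps/22$ with $1/\gamma$ a positive integer, and put
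\[ \eta:=\gamma^5/(24C),\qquad L:=\Delta:=7C/(\gamma\eta). \]
Suppose that $G$ is a counterexample on $n\geq Lk$ vertices, where $k$ is large. Then $G$ is $Ck$-sparse.
A model of size less than $k$ can be enlarged without decreasing the number of adjacent pairs,
by adding an unused vertex or by splitting a member into two connected sets.
So it suffices to find a model of size {\em at most} $k$ with at least $(1-22\gamma)k^2/2$ adjacent pairs.

Fix a transversal $T$ of the coloring. For any two classes choose a spanning tree of their union, rooted at a vertex of $T$,
and let $F$ be the union of these trees. Then $F$ has fewer than $kn$ edges, and each vertex outside $T$ has exactly one {\em parent} in every class other than its own.
Neighbors and degrees refer to $F$ from now on.

{\em Step 1: Cells.}
Let $Z_0$ consist of $T$ and the vertices of degree larger than $\Delta k$, so that $|Z_0|\leq3n/\Delta\leq\eta n$.
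In $F-Z_0$, repeatedly delete a vertex of current degree less than $\gamma k$, and let $Y$ be the set of deleted vertices.

Suppose that $|Y|>\eta n$. At most $\gamma k|Y|$ edges of $F-Z_0$ meet $Y$.
So at least half of the vertices $y\in Y$ have a set $P_y$ of at least $(1-3\gamma)k$ parents in $Z_0$.
Go through these $y$ one by one. If some $z\in P_y$ is currently nonadjacent to at least $\gamma k$ other vertices of $P_y$, contract $yz$.
This creates at least $\gamma k$ new edges within $Z_0$, and it cannot happen every time, because $\gamma k\eta n/2>Ck|Z_0|$.
So some $P_y$ spans at least $(1-8\gamma)k^2/2$ edges in a minor of $G$, and we are done.

Hence $|Y|\leq\eta n$. Apply Lemma \ref{L3} to $F-(Z_0\cup Y)$ with $\delta=\gamma$.
We get a constant $s$ and a set $Z\supseteq Z_0\cup Y$ with $|Z|\leq3\eta n$ such that every component of $F-Z$ has at most $sk$ vertices
and minimum degree at least $\gamma k/4$. The vertex sets of these components are the {\em cells}.

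{\em Step 2: Most parents are close.}
Put $\theta:=\gamma\eta/32$. For a cell $W$, let $W^+$ consist of $W$ and the vertices of $Z$ with at least $\theta k$ neighbors in $W$.
Then $|W^+|\leq(1+\Delta/\theta)sk$.

In each cell $W$ choose at most $\eta|W|$ {\em centers} such that every vertex of $W$ is adjacent to at least $\gamma\eta k/16$ of them.
(By {\sc Chernoff}'s bound, taking each vertex with probability $\eta/2$ works with positive probability.)
Contract each other vertex of $W$ into a uniformly random adjacent center, independently. This gives a minor on at most $4\eta n$ vertices.
Consider an edge $xz$, where $x\in W$ is not a center and $z\in Z\setminus W^+$.
With probability at least $1-16\theta/(\gamma\eta)=1/2$, no other neighbor of $z$ is contracted into the same center as $x$.
The edges for which this happens yield distinct edges of the minor. So there are at most $8C\eta kn$ edges $xz$ of this kind.
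Adding the parents of the centers, we obtain
\begin{equation}
  \label{E4}
  \sum_W\sum_{x\in W}|\{u\notin W^+:\,u\mbox{ is a parent of }x\}|\leq9C\eta kn.
\end{equation}

{\em Step 3: Rows and branch sets.}
Put $b:=\lceil(1+\Delta/\theta)s/\gamma\rceil$ and $r:=32b^4/\gamma^2$, and fix a cell $W$.
Set aside the $\lceil\gamma k\rceil$ classes with the most vertices in $W$, and let $X_W$ be the set of their vertices in $W$.
Also set aside the at most $\gamma k$ classes with more than $b$ vertices in $W^+$.
We have $|X_W|\geq\gamma|W|$, so that the union $X$ of all $X_W$ satisfies $|X|\geq\gamma n/2$.
For $u\in W^+$, let $a_u\in\{0,1\}^{X_W}$ indicate those $x\in X_W$ of which $u$ is a parent.

Number the vertices of $W^+$ in each class. By {\sc Ramsey}'s theorem, all but a bounded number of the classes not set aside can be partitioned
into {\em groups} $(D_1,\dots,D_r)$ of the following kind. The sets $D_i\cap W^+$ have equal size, and we write them as $S\times\{i\}$.
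For $t\in S$, the {\em row} $\{t\}\times[r]$ is contained in $W$ or in $Z$.
For $t,t'\in S$, the following data are the same for all $i<j$:
\begin{itemize}
  \item[(G1)] whether $(t,i)$ and $(t',j)$ are adjacent;
  \item[(G2)] whether $(t,i)$ has a neighbor in $Z\cap D_j$, and whether $(t,j)$ has a neighbor in $Z\cap D_i$;
  \item[(G3)] the integer $\lfloor r\langle a_{(t,i)},a_{(t',j)}\rangle/|X_W|\rfloor$.
\end{itemize}
The groups contain at least $(1-3\gamma)k$ classes. Let $U_W$ be the union of all their rows, so that $|U_W|\leq bk$.

We define a partial map $\varphi=\varphi_W$ from $U_W$ to $Z$. On rows contained in $Z$ it is the identity.
For a given group, form a digraph on those $t$ whose row lies in $W$, with an arc $tt'$ if $(t,1)$ and $(t',2)$ are adjacent.
Let $K$ be a weak component. The tree on $D_1\cup D_2$ meets $T\subseteq Z$, so one of its edges leaves $K\times\{1,2\}$, and this edge must end in $Z$.
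By (G2), there are $t_0\in K$ and $\sigma\in\{1,-1\}$ such that $(t_0,i)$ has a neighbor $z_i\in Z\cap D_{i+\sigma}$ whenever $i,i+\sigma\in[r]$.

Choose $p:K\to\mathbb Z$ with $p(t_0)=0$ and $p(t')=p(t)+1$ for all arcs $tt'$ of some spanning tree of $K$.
For at least $r-b$ values of $i$, both $z_i$ and the set $\{(t,p(t)+i):\,t\in K\}$ are defined.
These sets are disjoint, and they are connected by (G1). Let $\varphi$ map the set with index $i$ to $z_i$.
Having done this for all $K$ and all groups, we have:
\begin{itemize}
  \item[(P)] On every row, $\varphi$ is injective, takes its values in the classes of the group of that row, and is undefined for at most $b$ vertices.
\end{itemize}
For $z\in Z$, let $Q_z$ consist of $z$ and its preimages under all maps $\varphi_W$. The sets $Q_z$ form a model and avoid $X$.

{\em Step 4: Most pairs of parents are good.}
For distinct $z,z'\in Z$, let $\mu(z,z')$ be the number of $x\in X$ which have parents mapped to $z$ and to $z'$ by $\varphi_W$, where $W$ is the cell of $x$.
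Call $(z,z')$ {\em strong} if $\mu(z,z')\geq k/\gamma$, and {\em weak} otherwise.

Let every $x\in X_W$, for every $W$, pick one of the $k$ classes uniformly and independently.
If $x$ has a parent $u$ in this class and $\varphi_W(u)$ is defined, add $x$ to $Q_{\varphi_W(u)}$.
In the resulting {\em enlarged model}, the sets belonging to $z$ and $z'$ are adjacent with probability at least $1-e^{-\mu(z,z')/k}$.
This is at least $1-\gamma$ for a strong pair and, by concavity, at least $\gamma\mu(z,z')/(2k)$ for a weak pair.
The enlarged model has at most $Ck|Z|$ adjacent pairs. Summing over ordered pairs, we get
\begin{equation}
  \label{E5}
  \sum_{(z,z')\ {\rm weak}}\mu(z,z')\leq4Ck^2|Z|/\gamma\leq\gamma^3k^2|X|.
\end{equation}

An ordered pair $(u,v)$ of vertices of $U_W$ from different groups is {\em good} if $\varphi_W(u)$ and $\varphi_W(v)$ are defined and form a strong pair,
and {\em bad} otherwise. (By (P), the two images are distinct.) We claim that
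\begin{equation}
  \label{E6}
  \sum_W\ \sum_{(u,v)\ {\rm bad}}\langle a_u,a_v\rangle\leq11\gamma k^2|X|.
\end{equation}
For $x\in X_W$ and a parent $u\in U_W$ of $x$, call $(x,u)$ {\em exceptional} if $\varphi(u)$ is undefined
or if more than $1/\gamma$ parents of $x$ have the image $\varphi(u)$.
There are at most $bk/r$ rows, so the first case occurs at most $b^2k|X_W|/r\leq\gamma k|X_W|$ times.

For the second case, we bound the sum of $\langle a_u,a_{u'}\rangle$ over all ordered pairs $u\neq u'$ with $\varphi(u)=\varphi(u')$.
Such vertices lie in the same group, and they contribute nothing if they lie in the same class.
For fixed $t,t'$ there are, by (P), at most $r$ such pairs $((t,i),(t',j))$ with $i<j$.
By (G3), each contributes at most $\langle a_{(t,1)},a_{(t',2)}\rangle+|X_W|/r$.
As every $x$ has only one parent in $D_1$ and one in $D_2$, we have $\sum_{t,t'}\langle a_{(t,1)},a_{(t',2)}\rangle\leq|X_W|$.
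So a group contributes at most $2(r+b^2)|X_W|\leq4r|X_W|$, and the whole sum is at most $4k|X_W|$.
Therefore the second case occurs at most $4\gamma k|X_W|$ times.

The left side of (\ref{E6}) counts the triples $(x,u,v)$ in which $(u,v)$ is a bad pair of parents of $x$.
In at most $10\gamma k^2|X|$ of them, $(x,u)$ or $(x,v)$ is exceptional.
In each of the others $(\varphi(u),\varphi(v))$ is weak, and at most $1/\gamma^2$ of them share the same $x$, $\varphi(u)$, and $\varphi(v)$.
So (\ref{E6}) follows from (\ref{E5}).

{\em Step 5: From parents to rows.}
For $u\in U_W$, let $\bar a_u$ be the average of $a_{u'}$ over the row $R$ containing $u$.
By (G3), the inner products $\langle a_u,a_{u'}\rangle$ for distinct $u,u'\in R$ are within $|X_W|/r$ of some $c\in[0,|X_W|]$.
So, if $\sum_{u\in R}\lambda_u=0$ and all $|\lambda_u|\leq2$, then
\[ \Bigl\|\sum_{u\in R}\lambda_ua_u\Bigr\|^2=\sum_{u,u'\in R}\lambda_u\lambda_{u'}\bigl(\langle a_u,a_{u'}\rangle-c\bigr)\leq8r|X_W|. \]
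Given $y\in[0,1]^{X_W}$, let $\lambda_u$ be the sign of $\langle a_u-\bar a_u,y\rangle$ minus the average of these signs over $R$.
The {\sc Cauchy--Schwarz} inequality gives
\[ \sum_{u\in R}|\langle a_u-\bar a_u,y\rangle|=\Bigl\langle\sum_{u\in R}\lambda_ua_u,y\Bigr\rangle\leq\sqrt{8r}\,|X_W|. \]
Since $\langle a_u,a_v\rangle-\langle\bar a_u,\bar a_v\rangle=\langle a_u-\bar a_u,a_v\rangle+\langle a_v-\bar a_v,\bar a_u\rangle$, it follows that
\[ \sum_{u,v\in U_W}|\langle a_u,a_v\rangle-\langle\bar a_u,\bar a_v\rangle|\leq2(bk)^2\sqrt{8/r}\,|X_W|=\gamma k^2|X_W|. \]
Together with (\ref{E6}), this yields
\begin{equation}
  \label{E7}
  \sum_W\ \sum_{(u,v)\ {\rm bad}}\langle\bar a_u,\bar a_v\rangle\leq12\gamma k^2|X|.
\end{equation}

Now pick $x\in X$ uniformly, and let $W$ be its cell. In each group of $W$ pick a class uniformly and independently.
If the parent of $x$ in that class lies in $U_W$, select its row. Let $I$ be the union of the selected rows.
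Then $|I|\leq k$, and by (P) the map $\varphi_W$ is injective on $I$ where it is defined.

Given $x$, a vertex $u\in U_W$ belongs to $I$ with probability $\bar a_u(x)$.
So the expectation of $|I|$ is the average number of parents of $x$ in $U_W$.
By (\ref{E4}), this is at least $(1-3\gamma)k-9C\eta kn/|X|\geq(1-4\gamma)k$.
Hence the expected number of ordered pairs in $I$ from different groups is at least $(1-4\gamma)^2k^2-rk\geq(1-9\gamma)k^2$.
By (\ref{E7}), the expected number of bad ones is at most $12\gamma k^2$.
So, for some outcome, $\varphi_W(I)$ is a set of at most $k$ vertices of $Z$ containing at least $(1-21\gamma)k^2$ ordered strong pairs.
The corresponding members of the enlarged model have, in expectation, at least $(1-22\gamma)k^2/2$ adjacent pairs, as required.
\eop

{\bf Proof of Theorem \ref{T1}.}
Take $L$ from Theorem \ref{T3}. Apply that theorem if $|V(G)|\geq Lk$, and Theorem \ref{T2} otherwise.
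\eop

\section{Kempe-colorings without antitriangles}
\label{S4}

A matching is {\em connected} if its edges, viewed as vertex sets, are pairwise adjacent.
We combine the random construction of \cite{Reed,BKT,BHLN} with a blow-up of the following graphs.

\begin{theorem} \cite{OpenAI}
  \label{T9}
  For arbitrarily large $m$ there is a graph on $m$ vertices without antitriangles in which every connected matching has fewer than $m/100$ edges.
\end{theorem}

{\bf Proof of Theorem \ref{T5}.}
Fix such a graph with $m\geq100$, and let $c<m/100$ be the largest size of a connected matching. Its cliques have at most $2c+1$ vertices.
The vertices missed by a maximal matching $M$ of the complement form a clique. Deleting them leaves a graph $H$ on $m'\geq0.97m$ vertices.

For large $N$, define $G$ on $V(H)\times[N]$ as follows.
The classes are the $k:=m'N/2$ sets $\{(u,i),(v,i)\}$ with $uv\in M$ and $i\in[N]$.
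For any two classes, independently, mark one of the four vertex pairs between them uniformly at random.
The three unmarked pairs are edges. The marked pair is a nonedge if its first coordinates are distinct and nonadjacent in $H$, and an edge otherwise.
The classes form a Kempe-coloring. Nonedges of $G$ project to nonedges of $H$, so $G$ has no antitriangle and $\chi(G)=k$.

Consider a model of size $k$. As $|V(G)|=2k$, at least $k/2=m'N/4$ of its members have at most two vertices.
The {\em type} of such a member is its projection to $H$, which is a vertex or an edge.
Call a type {\em frequent} if it occurs at least $N/m^2$ times.
Suppose that any two disjoint frequent types are adjacent in $H$.
Then a maximal set of disjoint frequent types consists of a clique and a connected matching.
It covers at most $4c+1$ vertices, and these meet every frequent type.
This leaves room for at most $(4c+1)N+N<m'N/4$ members with at most two vertices, a contradiction.

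So there are two disjoint nonadjacent frequent types. A member with at most two vertices shares a class with at most two other members.
Hence we can greedily select $N':=\lfloor N/(6m^2)\rfloor$ members of each of the two types such that no class contains two selected vertices.

There are only $N^{O(N)}$ possible selections of this kind. For a fixed one, the $N'^2$ pairs of sets of different types are nonadjacent independently,
each with probability at least $4^{-4}$.
By {\sc Chernoff}'s bound, fewer than $N'^2/512$ of them are nonadjacent with probability $e^{-\Omega(N^2)}$.
So there is a $G$ in which every model of size $k$ has at least $N'^2/512$ nonadjacent pairs. As $m$ is fixed, this is $\Omega(k^2)$.
\eop

\section{Open problems}
\label{S5}

In \cite[Section 4]{Kriesell2017} it is left open whether a graph without antitriangles which has a Kempe-coloring of size $\chi(G)$
satisfies $h(G)\geq\chi(G)$. By Theorem \ref{T5}, it need not. It is shown there that a positive answer to \cite[Problem 1]{Kriesell2017}
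would give $h(G)\geq k$ for the graphs in Theorem \ref{T5}, so that problem has a negative answer too.

The main remaining task is to remove the exceptional pairs from Theorem \ref{T1}.

\begin{conjecture}
  \label{C1}
  Every uniquely $k$-colorable graph satisfies $h(G)\geq(1-o(1))k$.
\end{conjecture}

For $|V(G)|=O(k)$, our proof loses pairs only because Lemma \ref{L2} provides weightings on samples rather than on all of $G$,
as a comparison with Theorem \ref{T4} shows. We know of no uniquely $k$-colorable graph with $h(G)<k$.

Theorem \ref{T2} is a rooted statement, whereas the model in Theorem \ref{T3} is found at a place which we do not control.

\begin{problem}
  \label{P1}
  Can the model in Theorem \ref{T3} be required to be traversed by a prescribed transversal of the coloring?
\end{problem}

Finally, a graph with a Kempe-coloring of size $k$ is $(k-1)$-connected \cite[Lemma 1]{Kriesell2017}.
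This suggests asking whether the coloring is needed in Theorem \ref{T3} at all.

\begin{problem}
  \label{P2}
  Given $\eps>0$, is there an $L$ such that, for large $k$, every $k$-connected graph with at least $Lk$ vertices has an $\eps$-dense model of size $k$?
\end{problem}

\end{document}
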